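\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\AG}{\mathbb{A}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\GK}{\operatorname{GKdim}}

\title{A short proof of Bergman's gap theorem for symmetric operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Li, Qi, Xu, Zhang,
Zhang and Zhao that the Gelfand-Kirillov dimension of a finitely
generated symmetric operad never lies strictly between 1 and 2. The
proof also extends to characteristic 2 their result that such an operad
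of dimension 1 is right noetherian and has a rational Hilbert series.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Gelfand-Kirillov dimension (GK-dimension) measures the polynomial
rate of growth of an algebraic structure. For associative algebras,
Bergman showed that it omits the interval $(1,2)$
\cite[Theorem 2.5]{KL00}. The corresponding invariant of operads was
considered by Khoroshkin and Piontkovski \cite{KP15} and by Bao, Ye and
Zhang \cite{BYZ20}. Qi, Xu, Zhang and Zhao \cite{QXZZ20} established the
gap for finitely generated nonsymmetric operads and raised the question
for symmetric ones. It was settled by Li, Qi, Xu, Zhang, Zhang and Zhao
\cite[Theorem 0.1]{LQXZZZ26}, whose theorem we reprove here.

\begin{theorem}[Bergman's gap theorem]
\label{thm0.1}
If $\PP$ is a finitely generated symmetric operad and $\GK(\PP)<2$, then
$\GK(\PP)\leq 1$.
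\end{theorem}

We work over an arbitrary field $\Bbbk$. All operads are symmetric and
locally finite, that is, $\dim\PP(n)<\infty$ for every $n$. The
assumption $\PP(0)=0$ made in \cite{LQXZZZ26} is not needed.

An earlier special case is due to Mishchenko and Valenti \cite{MV10}.
For a variety of algebras with one binary operation in characteristic
zero, they showed that codimensions of order $O(n^\alpha)$ with
$\alpha<1$ are eventually at most 1. The proof of the general theorem in
\cite{LQXZZZ26} goes through a nonsymmetric suboperad. It uses the
nonsymmetric gap theorem, Gr\"obner bases, the periodic structure of
normal tree monomials found in \cite{QXZZ20}, and a rewriting procedure
for these monomials. It also uses Dickson's theorem on small simple
$\SG_n$-modules and a computation of extension groups.

None of these tools is used below. The proof has three steps.
\begin{enumerate}
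\item[(a)] Slow growth makes the alternating group $\AG_n$ act trivially
on $\PP(n)$ for a run of consecutive arities $n$.
\item[(b)] One such run forces the same in all higher arities, by
induction on $n$ (Proposition \ref{pro2.4}).
\item[(c)] In high arities, $\PP$ is then a finitely generated module
over a commutative polynomial ring (Proposition \ref{pro2.5}), and the
Hilbert-Serre theorem applies.
\end{enumerate}

Step (a), and the aim of making $\AG_n$ act trivially for all large $n$,
are taken from \cite[Section 2]{LQXZZZ26}. So are two devices used in
step (b): moving an input by an even permutation, and testing invariance
on consecutive 3-cycles. The link between trivial $\AG_n$-actions and
graded commutativity of $\circ_1$, which underlies step (c), comes from
\cite{LQXZ25}; we know that work through its description in
\cite{LQXZZZ26}. The main new point is that step (b) needs no information
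on the shape of monomials, so it can be done first. The nonsymmetric gap
theorem then becomes unnecessary.

The same argument gives the next result. It is
\cite[Theorem 0.5]{LQXZZZ26} when $\operatorname{char}\Bbbk\neq 2$, and
the case of characteristic 2 was left open there.

\begin{theorem}
\label{thm0.2}
Over any field, a finitely generated operad $\PP$ with $\GK(\PP)=1$ has
the following properties.
\begin{enumerate}
\item[(i)] The sequence $\dim\PP(n)$ is eventually periodic. In
particular it is bounded and the Hilbert series of $\PP$ is rational.
\item[(ii)] $\PP$ is right noetherian.
\end{enumerate}
\end{theorem}

Section \ref{sec1} fixes notation and records two standard facts.
Both theorems are proved in Section \ref{sec2}, and Section \ref{sec3}
comments on the scope of the method.

\section{Preliminaries}
\label{sec1}

We use the description of an operad by partial compositions
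\cite[Section 5.3.4]{LV12}, in the notation of \cite{LQXZZZ26}. Thus
$\PP(n)$ is a right $\Bbbk\SG_n$-module with action $\ast$, its elements
have arity $\Ar=n$, and there are compositions
$\circ_i\colon\PP(m)\otimes\PP(k)\to\PP(m+k-1)$ for $1\leq i\leq m$.
Our computations use two of the axioms, namely
\begin{align}
\label{E1.0.1}\tag{E1.0.1}
(u\circ_i x)\circ_{j-1+\Ar(x)}y&=(u\circ_j y)\circ_i x
&&\text{for } 1\leq i<j\leq \Ar(u),\\
\label{E1.0.2}\tag{E1.0.2}
(u\ast\phi)\circ_i x&=(u\circ_{\phi(i)}x)\ast\phi''
&&\text{for } \phi\in\SG_{\Ar(u)}.
\end{align}
Here $\phi''$ arises from $\phi$ by expanding the letter $i$, and its
image $\phi(i)$, into blocks of $k=\Ar(x)$ consecutive letters. For
$k\geq 1$ this description shows the following.
\begin{enumerate}
\item[(P1)] The map $\phi\mapsto\phi''$ is a sign-preserving bijection
from the permutations fixing $i$ to the permutations fixing each of
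$i,\dots,i+k-1$.
\item[(P2)] If $\phi=(i,i+1)$, then $\phi''$ is a cycle of length $k+1$,
so its sign is $(-1)^k$.
\end{enumerate}

\begin{definition}
\label{def1.1}
Let $\PP$ be an operad and put $s_\PP(n)=\sum_{i=0}^n\dim\PP(i)$.
\begin{enumerate}
\item[(1)] The \emph{GK-dimension} of $\PP$ is
$\GK(\PP)=\limsup_{n\to\infty}\log_n s_\PP(n)$. Its \emph{Hilbert series}
is $\sum_n\dim\PP(n)\,T^n$.
\item[(2)] The component $\PP(n)$ is \emph{$\AG$-trivial} if $\AG_n$ acts
trivially on it. If this holds for all $n\gg0$, then $\PP$ is
\emph{almost $\AG$-trivial}.
\item[(3)] A \emph{right ideal} is a family $I$ of submodules
$I(n)\subseteq\PP(n)$ with $I\circ_i\PP\subseteq I$ for all $i$. We call
$\PP$ \emph{right noetherian} if every ascending chain of right ideals
stabilizes.
\end{enumerate}
\end{definition}

A \emph{quasi-polynomial} is a function of $n$ that is given by a
polynomial on each residue class modulo some positive integer. We quote
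the following textbook result; see \cite[Theorem 11.1]{AM69} and
\cite[Section 4.4]{Sta12}.

\begin{lemma}[Hilbert-Serre]
\label{lem1.2}
Let $M$ be a finitely generated graded module over
$\Bbbk[z_1,\dots,z_s]$, where each $z_j$ has positive degree. Then
$\dim M_n$ agrees with a quasi-polynomial for $n\gg0$.
\end{lemma}

In place of Dickson's theorem, a crude bound is enough. The argument for
it is standard.

\begin{lemma}
\label{lem1.3}
If $n\geq5$ and $\AG_n$ acts nontrivially on a finite dimensional
$\Bbbk$-vector space $V$, then $\dim V\geq\lfloor n/4\rfloor$.
\end{lemma}

\begin{proof}
The action is faithful because $\AG_n$ is simple, and we may assume that
$\Bbbk$ is algebraically closed. Choose $p\in\{2,3\}$ different from
$\operatorname{char}\Bbbk$. Any four letters support an even permutation
of order $p$, so $\AG_n$ contains
$(\mathbb Z/p)^{\lfloor n/4\rfloor}$. In a suitable basis this subgroup
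acts by diagonal matrices whose diagonal entries are $p$th roots of
unity. Hence $p^{\lfloor n/4\rfloor}\leq p^{\dim V}$.
\end{proof}

\section{Bergman's gap theorem for symmetric operads}
\label{sec2}

We prove a sharper form of Theorem \ref{thm0.1}. It contains
\cite[Theorems 2.1 and 2.4]{LQXZZZ26}, where the hypothesis is stated
with $\limsup$ instead of $\liminf$.

\begin{theorem}
\label{thm2.1}
Let $\PP$ be a finitely generated operad with
$\liminf_{n\to\infty}s_\PP(n)/n^2=0$. Then $\PP$ is almost $\AG$-trivial
and $\dim\PP(n)$ is eventually periodic. In particular $\GK(\PP)\leq1$.
\end{theorem}

For the rest of the section, $\PP$ is an operad generated by elements of
arity at most $t$, where $t\geq2$. Let $X$ be the finite set formed by
bases of $\PP(2),\dots,\PP(t)$. For $x\in X$ put $d_x=\Ar(x)-1$, so that
$1\leq d_x<t$.

\begin{lemma}
\label{lem2.2}
For $n>t$, the $\Bbbk\SG_n$-module $\PP(n)$ is generated by the elements
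$u\circ_1x$ with $x\in X$ and $u\in\PP(n-d_x)$.
\end{lemma}

\begin{proof}
The module $\PP(n)$ is generated by composites along planar rooted trees
whose vertices carry elements of arity at most $t$. A vertex of arity 0
or 1 can be composed with an adjacent vertex, and the resulting vertex
still has arity at most $t$. Since $n>t$, this process never reaches a
tree with a single vertex. So we may assume that all vertices have arity
between 2 and $t$ and, by linearity, that they carry elements of $X$.

Detaching a vertex farthest from the root writes the composite as
$u\circ_ix$ with $x\in X$. If $\phi(1)=i$, then by \eqref{E1.0.2} this
lies in the $\SG_n$-orbit of $(u\ast\phi)\circ_1x$.
\end{proof}

\begin{lemma}
\label{lem2.3}
Suppose that $\PP(m)$ is $\AG$-trivial and $m\geq3$. Let $u\in\PP(m)$ and
$x\in X$.
\begin{enumerate}
\item[(1)] The elements $u\circ_1x,\dots,u\circ_mx$ lie in a single
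$\SG_{m+d_x}$-orbit.
\item[(2)] The element $u\circ_ix$ is fixed by all even permutations of
the letters outside $\{i,\dots,i+d_x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\in\AG_m$, equation \eqref{E1.0.2} reads
$u\circ_ix=(u\circ_{\phi(i)}x)\ast\phi''$. Part (1) follows because
$\AG_m$ is transitive. For part (2), take $\phi(i)=i$ and use (P1).
\end{proof}

The next proposition is the heart of the proof. The idea is to move two
generators to opposite ends of an operation, so that no three consecutive
inputs meet both of them.

\begin{proposition}
\label{pro2.4}
Let $N\geq2t$. If $\PP(n)$ is $\AG$-trivial for $N\leq n<N+t$, then it is
$\AG$-trivial for all $n\geq N$.
\end{proposition}

\begin{proof}
Let $n\geq N+t$, and assume inductively that
$\PP(N),\dots,\PP(n-1)$ are $\AG$-trivial. By Lemma \ref{lem2.2}, applied
twice, and \eqref{E1.0.2}, the module $\PP(n)$ is generated by elements
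$(v\circ_1y)\circ_ix$ with $x,y\in X$. Here $v$ has arity
$r=n-d_x-d_y\geq2$. The arities $n-d_x$ and $n-d_y$ both lie in $[N,n)$.
By Lemma \ref{lem2.3}(1) we may therefore take $i$ to be the last input,
$i=n-d_x$. By \eqref{E1.0.1} the generator is then
\begin{equation}
\label{E2.4.1}\tag{E2.4.1}
w=(v\circ_1y)\circ_{n-d_x}x=(v\circ_rx)\circ_1y .
\end{equation}
Apply Lemma \ref{lem2.3}(2) to each of these two expressions. It shows
that $w$ is fixed by the even permutations of each of the intervals
\[
\{1,\dots,n-\Ar(x)\}\qquad\text{and}\qquad\{\Ar(y)+1,\dots,n\}.
\]
These intervals have at least $n-2t\geq2$ letters in common, so any three
consecutive letters lie in one of them. Hence $w$ is fixed by all the
3-cycles $(j,j+1,j+2)$, and these generate $\AG_n$.

Since $\AG_n$ is normal in $\SG_n$, its fixed vectors form a submodule of
$\PP(n)$. This submodule contains a generating set, so it equals
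$\PP(n)$.
\end{proof}

\begin{proposition}
\label{pro2.5}
Let $N\geq2t$ and suppose that $\PP(n)$ is $\AG$-trivial for all
$n\geq N$. Define operators on $M=\bigoplus_{n\geq N}\PP(n)$ by
$R_x(u)=u\circ_1x$ for $x\in X$. Then $M$ is a finitely generated graded
module over the polynomial ring $C=\Bbbk[z_x\mid x\in X]$, where $z_x$
has degree $2d_x$ and acts as $R_x^2$.
\end{proposition}

\begin{proof}
For each $n\geq N$, all odd permutations act on $\PP(n)$ by the same
operator. This defines an operator $\tau$ on $M$ with $\tau^2=1$.

Let $u\in M$ be homogeneous and $x\in X$. Apply \eqref{E1.0.2} first to a
transposition fixing $i$, and then to $(i,i+1)$. By (P1) and (P2) we get
\[
(\tau u)\circ_ix=\tau(u\circ_ix)\qquad\text{and}\qquad
(\tau u)\circ_ix=\tau^{d_x+1}(u\circ_{i+1}x).
\]
The first equation shows that $\tau$ commutes with $R_x$. The two together
give $u\circ_{i+1}x=\tau^{d_x}(u\circ_ix)$, and hence
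\begin{equation}
\label{E2.5.1}\tag{E2.5.1}
u\circ_ix=\tau^{(i-1)d_x}R_x(u).
\end{equation}
For $x,y\in X$, axiom \eqref{E1.0.1} gives
$(u\circ_1x)\circ_{d_x+2}y=(u\circ_2y)\circ_1x$. By \eqref{E2.5.1} this
says that $\tau^{(d_x+1)d_y}R_yR_x=\tau^{d_y}R_xR_y$, that is,
\begin{equation}
\label{E2.5.2}\tag{E2.5.2}
R_yR_x=\tau^{d_xd_y}R_xR_y .
\end{equation}
So each $R_x^2$ commutes with $\tau$ and with every $R_y$. In particular
$M$ is a graded $C$-module.

By Lemma \ref{lem2.2}, for $n\geq N+t$ we have
\[
\PP(n)=\sum_{x\in X}\bigl(R_x\PP(n-d_x)+\tau R_x\PP(n-d_x)\bigr).
\]
Thus $M$ is generated under $\tau$ and the $R_x$ by the finite dimensional
space $W=\bigoplus_{N\leq n<N+t}\PP(n)$. Write $X=\{x_1,\dots,x_s\}$.
Using \eqref{E2.5.2} to sort products of these operators, we see that the
finitely many spaces
\[
\tau^{e_0}R_{x_1}^{e_1}\cdots R_{x_s}^{e_s}W,
\qquad e_0,\dots,e_s\in\{0,1\},
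\]
generate $M$ over $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Suppose that $\PP$ is not almost $\AG$-trivial. By Proposition
\ref{pro2.4}, every interval $[jt,(j+1)t)$ with $j\geq3$ contains an
arity whose component is not $\AG$-trivial. By Lemma \ref{lem1.3}, that
component has dimension at least $\lfloor jt/4\rfloor$. Hence
\begin{equation}
\label{E2.5.3}\tag{E2.5.3}
s_\PP(n)\geq\sum_{3\leq j<\lfloor n/t\rfloor}\lfloor jt/4\rfloor
=\frac{n^2}{8t}+O(n),
\end{equation}
contrary to the hypothesis. So $\PP$ is almost $\AG$-trivial.

By Proposition \ref{pro2.5} and Lemma \ref{lem1.2}, $\dim\PP(n)$ agrees
with a quasi-polynomial for $n\gg0$. If one of its constituent
polynomials were nonconstant, then $\dim\PP(n)\geq cn$ for some $c>0$ and
all large $n$ in an arithmetic progression. This would give
$\liminf s_\PP(n)/n^2>0$, which is again excluded. So all constituents
are constant, and $\dim\PP(n)$ is eventually periodic. Thus
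$s_\PP(n)=O(n)$ and $\GK(\PP)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm0.1} and \ref{thm0.2}]
If $\GK(\PP)<2$, then $s_\PP(n)=O(n^{2-\varepsilon})$ for some
$\varepsilon>0$. So Theorem \ref{thm2.1} applies and gives Theorems
\ref{thm0.1} and \ref{thm0.2}(i).

For Theorem \ref{thm0.2}(ii), take $N$, $M$ and $C$ as in Proposition
\ref{pro2.5}. A right ideal $I$ is determined by two pieces. One is
$\bigoplus_{n\geq N}I(n)$, a submodule of the noetherian $C$-module $M$.
The other is $\bigoplus_{n<N}I(n)$, a subspace of a fixed finite
dimensional space. Both pieces stabilize along any ascending chain of
right ideals.
\end{proof}

\section{Comments, remarks and examples}
\label{sec3}

The growth hypothesis in Theorem \ref{thm2.1} cannot be relaxed to
$s_\PP(n)=O(n^2)$.

\begin{example}
Let $\PP$ be the operad $\mathcal{P}erm$ of nonunital associative
algebras satisfying $abc=acb$. It is generated in arity 2, and $\PP(n)$
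is the permutation module $\Bbbk^n$. So $s_\PP(n)=n(n+1)/2$, and $\PP$ is
not almost $\AG$-trivial.
\end{example}

\begin{remark}
Propositions \ref{pro2.4} and \ref{pro2.5} assume nothing about growth.
They show that an operad generated in arities at most $t$, where
$t\geq2$, falls into one of two cases. Either it is almost
$\AG$-trivial, and then $\dim\PP(n)$ is eventually quasi-polynomial and
$\GK(\PP)$ is an integer. Or it satisfies the explicit lower bound
\eqref{E2.5.3}. The method gives no information on the interval $(2,3)$,
which is also part of the question asked in \cite{QXZZ20}.
\end{remark}

\begin{remark}
When $\operatorname{char}\Bbbk\neq2$, the module $M$ splits into the two
eigenspaces of $\tau$. On them \eqref{E2.5.2} becomes commutativity and
graded commutativity, matching the even and odd types in
\cite[Section 3]{LQXZZZ26}. The proof above never diagonalizes $\tau$,
which is why characteristic 2 needs no separate treatment.
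\end{remark}

\end{document}
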